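\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{A Short Solution of the Nilpotent Regular Element Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the theorem of Ara--O'Meara and Nielsen--\v{S}ter that a nilpotent regular element of a ring can fail to be unit-regular. The proof compares two matrix entries and makes one use of the dictionary order on words.
\end{abstract}

\maketitle

A nilpotent (von Neumann) regular element is unit-regular if it lies in an exchange ring, by Ara \cite[Theorem 2]{A}, or if each of its powers is regular, by Beidar, O'Meara and Raphael \cite{BOR}. Khurana \cite{K} has given easier proofs of both facts. In 2015, Ara and O'Meara \cite{AO} and, independently, Nielsen and \v{S}ter \cite{NS} showed that some such hypothesis is needed. The main theorem of \cite{AO} says that, for every field $F$, the element $x$ is not unit-regular in
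\[
 S \ = \ F\langle x,q \mid x^3=0,\ xqx=x,\ qxq=q\rangle .
\]

Ara and O'Meara prove this by a case analysis of products in Bergman's normal form \cite{B} for $S$. Nielsen and \v{S}ter work with $2\times 2$ matrices over
\[
 R \ = \ F\langle a,b \mid a^2=0\rangle ,
\]
and first determine the units of $R$, starting from a description of its zero-divisors quoted from Camillo and Nielsen \cite{CN}. A shorter variant is offered in \cite[Section 3]{AO}, but one of its steps is not justified, as we explain in Section 3.

Our proof needs no normal form for $S$ and no description of the units or zero-divisors of $R$, and it quotes no outside result. Its ingredients have clear antecedents. The matrices, and the plan of exploiting the scarcity of units in $R$, are due to Nielsen and \v{S}ter. Looking for a lexicographically largest term that cannot cancel is the method of Ara and O'Meara. Our way of choosing that term is borrowed from the classical proof that a group with a one-sided invariant order has unique products (see \cite[Chapter 13]{P}). With this choice there are no cases to consider.

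\section{Preliminaries}

Rings are associative with identity. An \textbf{inner inverse} of an element $x$ is an element $u$ with $xux=x$. One calls $x$ \textbf{regular} if it has an inner inverse, and \textbf{unit-regular} if it has an invertible one. Fix a field $F$, and let $S$ and $R$ be the algebras displayed above.

A \textbf{word} is a finite string in the letters $a,b$, the empty string being written $1$. Words containing $aa$ are zero in $R$, and the others, which we call \textbf{basis words}, form an $F$-basis of $R$. The \textbf{words of} an element of $R$ are the basis words that have a nonzero coefficient in it.

The Nielsen--\v{S}ter matrices in $M_2(R)$ are
\[
 X=\begin{bmatrix} a&0\\ 1&0\end{bmatrix},\quad
 Q=\begin{bmatrix} b&1-ba\\ 0&0\end{bmatrix},
 \quad\mbox{with}\quad
 X^2=\begin{bmatrix} 0&0\\ a&0\end{bmatrix},\quad
 QX=\begin{bmatrix} 1&0\\ 0&0\end{bmatrix}.
\]
Thus $X^3=0$, $XQX=X$ and $QXQ=Q$, so there is an algebra homomorphism $\varphi\colon S\to M_2(R)$ with $\varphi(x)=X$ and $\varphi(q)=Q$. It reduces our problem to a single equation in $R$.

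\begin{proposition}\label{P:equation}
If $u,v\in S$ satisfy $xux=x$ and $uv=1$, then
\[
 z(r-as)=1 \qquad\mbox{for some } z,s\in R \mbox{ and } r\in R(1-ba).
\]
\end{proposition}

\begin{proof}
Let $(z,t)$ be the second row of $\varphi(u-uxu)$, and let $(r,s)^{\mathsf T}$ be the second column of $\varphi(v)$. Since $v\in F+Sx+Sq$, the second columns of $X$ and $Q$ show that $r\in R(1-ba)$. Now apply $\varphi$ to the equations
\[
 (u-uxu)x=0, \qquad (u-uxu)v=1-ux .
\]
The $(2,1)$ entry of the first gives $za+t=0$. The $(2,2)$ entry of the second gives $zr+ts=1$, because $\varphi(u)X$ has zero second column. Hence $z(r-as)=1$.
\end{proof}

\section{Main result}

The following is \cite[Theorem 2.1]{AO}, together with the one-sided refinement noted in Section 1 of that paper.

\begin{theorem}\label{T:main}
Let $F$ be any field and let $S=F\langle x,q \mid x^3=0,\ xqx=x,\ qxq=q\rangle$. Then $x$ is nilpotent and regular, but not unit-regular, in $S$. In fact, no inner inverse of $x$ is left or right invertible.
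\end{theorem}

One lemma is needed. Order all words as in a dictionary: $a<b$, and a word precedes its proper extensions. This is a total order, in which the words beginning with $b$ come after all the others. A common prefix does not affect a comparison, so $n'<n$ implies $mn'<mn$ for every word $m$.

\begin{lemma}\label{L:dictionary}
If $zw=1$ in $R$, then $aw=\lambda a$ for some nonzero $\lambda\in F$.
\end{lemma}

\begin{proof}
Let $n$ be the largest word of $w$. Then let $m$ be the word of $z$ for which the string $mn$ is largest. For any words $m'$ of $z$ and $n'$ of $w$ we have, as strings,
\[
 m'n' \ \le\ m'n \ \le\ mn ,
\]
with equality throughout only if $n'=n$ and $m'=m$. So $mn$ arises exactly once when $zw$ is multiplied out. If $n$ began with $b$, then $mn$ would be a nonempty basis word with nonzero coefficient in $zw=1$, which is absurd. As $n$ is largest, no word of $w$ begins with $b$. Therefore $aw=\lambda a$, where $\lambda$ is the constant term of $w$, and $\lambda\neq 0$ because $zw=1$.
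\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
The defining relations make $x$ nilpotent and regular. Suppose $x$ has a right invertible inner inverse, and take $z,r,s$ as in Proposition \ref{P:equation}. By Lemma \ref{L:dictionary},
\[
 \lambda a \ = \ a(r-as) \ = \ ar \ \in\ R(1-ba)
\]
with $\lambda\neq0$. Hence $a=p(1-ba)$ for some nonzero $p\in R$. But if $m$ is a longest word of $p$, then $mba$ is a word of $p-pba$, and $mba\neq a$. This is a contradiction.

Finally, the relations of $S$ read the same backwards, so $S$ has an anti-automorphism fixing $x$ and $q$. It would carry a left invertible inner inverse of $x$ to a right invertible one.
\end{proof}

\section{The earlier approaches}

Nielsen and \v{S}ter \cite[Example 3.19]{NS} state their result for the element $X$ of the ring
\[
 T=\begin{bmatrix} R& I\\ R& F+I\end{bmatrix}, \qquad\mbox{where } I=R(1-ba),
\]
and \cite[Proposition 3.1]{AO} shows that $\varphi$ is an isomorphism of $S$ onto $T$. We did not need this isomorphism. Nor is it needed to recover their result, since our argument applies directly to any $U,V\in M_2(R)$ such that $XUX=X$, $UV=1$, and the $(1,2)$ entry of $V$ lies in $I$.

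The statement of Lemma \ref{L:dictionary} is not new, for it follows from the lemma that precedes Example 3.19 in \cite{NS}. That lemma starts from the fact \cite[Example 9.3]{CN} that if $cd=0$ with $c,d\in R$ nonzero, then $c\in Ra$ and $d\in aR$. It then deduces in turn that $R$ has only trivial idempotents, that $R$ is directly finite, and that the units of $R$ are the sums of a nonzero scalar and a member of $Fa+aRa$. In our proof, the inequality $m'n'\le m'n\le mn$ replaces this whole chain, including the quoted fact.

The proof of \cite[Theorem 3.3]{AO}, in the version dated 11 November 2015, also avoids describing the units of $R$. However, it concludes that a certain element lies in $I$ on the grounds that it lies in both $bR$ and $F+I$. This inference is not valid: the element $ba=1-(1-ba)$ lies in both sets, while $ba\in I$ would give $I=R$, and we saw above that $a\notin I$. The proof in Section 2 of \cite{AO} does not depend on this step, and the statement of their Theorem 3.3, that $X$ is not unit-regular in $T$, is correct, as we have just noted.

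\end{document}
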